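\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{qst}[prop]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\PT}{\mathbb{PT}^{[n]}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
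\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

\title{Rational curves and the incidence geometry of tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an incidence problem for rational curves is solvable in every tropical linear space of dimension $r$ if and only if it is solvable in the complex projective space $\PP^r$. The conditions may be arbitrary tropical subvarieties in arbitrary position, and nothing is assumed to be realizable. For instance, any four lines in a three-dimensional tropical linear space have a common transversal in that space, and any $3e-1$ points of a tropical plane lie on a rational curve of degree $e$ in that plane.

We also prove the projective dimension theorem for subvarieties of a tropical linear space. Its special case of a line and a hyperplane answers a question of Wang.
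\end{abstract}

\section{Introduction}

\subsection{Rational curves in a tropical linear space}

Let $\Rbar=\R\cup\{\infty\}$. The tropical projective space $\PT$ is the disjoint union of the tori $T_F=\R^F/\R\one$, where $F\subset[n]$ records the finite coordinates. A valuated matroid $\mu$ of rank $r+1$ on $[n]$ defines a tropical linear space $\Trop\mu\subset\PT$ of dimension $r$. These spaces are the tropical counterparts of $\PP^r$, but basic incidence theorems can fail in them. Wang \cite{Wang} showed that three points of a three-dimensional tropical linear space need not lie on a plane in that space. Our main result is that no such failure occurs for rational curves.

\begin{definition}
A \emph{tropical subvariety} of $\PT$ is the closure of the support of a nonzero effective tropical cycle in one of the tori $T_F$.
\end{definition}

Tropical linear spaces, including all points of $\PT$, are examples. By a \emph{valued field} we mean an algebraically closed field $K\supset\C$ with a surjective valuation $K\to\Rbar$ that is trivial on $\C$.

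\begin{definition}
A \emph{rational curve of degree $e$} in a projective space is the image of a stable map of genus zero and degree $e$. A \emph{rational tropical curve of degree $e$} in $\PT$ is the tropicalization of a rational curve of degree $e$ in $\PP^{n-1}_K$, for some valued field $K$.
\end{definition}

Reducible and multiple curves are allowed, as they must be for conditions in special position. For $e=1$ we get the tropical lines.

\begin{maintheorem}\label{main:A}
Let $r,e\geq1$ and $0\le c_1,\dots,c_m\leq r$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Any linear subspaces of $\PP^r_\C$ of codimensions $c_1,\dots,c_m$ are all met by one rational curve of degree $e$.
\item For every tropical linear space $L$ of dimension $r$, any tropical subvarieties $X_1,\dots,X_m\subset L$ of codimensions $c_1,\dots,c_m$ in $L$ are all met by one rational tropical curve of degree $e$ contained in $L$.
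\end{enumerate}
\end{maintheorem}

One cannot prove (2) by lifting the problem to a field. The space $L$ need not be realizable, and even the standard tropical plane contains curves that do not lift to any realization of it \cite{BK,BS}.

\begin{cor}\label{cor:examples}
Let $L$ be a tropical linear space of dimension $r\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item Tropical subvarieties of $L$ of codimensions $c_j\geq1$ with $\sum_j(c_j-1)\leq 2r-2$ are all met by one tropical line in $L$. In particular, any two points of $L$ lie on a line in $L$.
\item Any $r+3$ points of $L$ lie on a rational tropical curve of degree $r$ in $L$.
\item If $r=2$, any $3e-1$ points of $L$ lie on a rational tropical curve of degree $e$ in $L$.
\end{enumerate}
\end{cor}

The analogs of Theorem~\ref{main:A} for planes in place of curves, and for containment conditions in place of meeting conditions, are both false. See Section~\ref{subsec:limits}.

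\subsection{Intersections and counts}

The proof has two halves. The first is an intersection theory on $L$ that keeps track of degrees. It gives the following on its own.

\begin{maintheorem}\label{main:B}
Let $X_1,\dots,X_m$ be tropical subvarieties of a tropical linear space $L$ of dimension $r$, of codimensions $c_1,\dots,c_m$ in $L$. If $\sum_jc_j\leq r$, then $X_1\cap\dots\cap X_m$ is nonempty and has dimension at least $r-\sum_jc_j$.
\end{maintheorem}

Two lines in a tropical plane meet by \cite[Theorem C]{Wang}, and Wang asks whether a line always meets a subspace of codimension one \cite[Section 1.3]{Wang}. Theorem~\ref{main:B} gives a positive answer.

The second half shows that $L$ contains as many rational curves as $\PP^r$ does, when they are counted with rational weights. Put $D=(r+1)e+r-3+m$. If $\sum_jc_j=D$, let $N_e(c_1,\dots,c_m)$ be the number of $m$-pointed stable maps to $\PP^r$ of genus zero and degree $e$ that send the $j$-th point to a given general subspace of codimension $c_j$. Let $h_j$ be the tropical hyperplane class on the $j$-th factor of $(T_{[n]})^m$.

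\begin{maintheorem}\label{main:C}
Let $\mu$ be a valuated matroid of rank $r+1\geq3$ on $[n]$ with finite values, and let $e,m\geq1$. There is a tropical cycle $G$ in $(T_{[n]})^m$ of dimension $D$, with rational weights, such that:
\begin{enumerate}[label=(\arabic*)]
\item if $(x_1,\dots,x_m)$ is in the support of $G$, then $x_1,\dots,x_m$ lie on a rational tropical curve of degree $e$ contained in $\Trop\mu$;
\item $\deg(h_1^{c_1}\cdots h_m^{c_m}\cdot G)=N_e(c_1,\dots,c_m)$ whenever $\sum_jc_j=D$.
\end{enumerate}
\end{maintheorem}

We do not claim that $G$ is effective. It comes from a Chern class that is the Euler class of a vector bundle when $\mu$ is realizable. In general there is no bundle. However, torus localization sees only the vertices and edges of matroid polytopes, and these are always realizable. On a rational curve, that is enough to prove (1).

\subsection{History}

The systematic study of incidence in tropical linear spaces began with \cite{Wang}. There it is shown that $r$ points of $L$ lie on a hyperplane of $L$ if the valuated matroid has an adjoint. For $r=2$, Corollary~\ref{cor:examples} removes that hypothesis. Wang's question on completing flags was answered negatively by Eur \cite{Eur}. When $L$ is a tropical projective space, counts of rational tropical curves go back to Mikhalkin \cite{Mik} and Nishinou and Siebert \cite{NS}. Gathmann and Ochse \cite{GO} give a framework for moduli cycles of rational curves in smooth tropical hypersurfaces and curves, with local weights as input.

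Intersection products on Bergman fans are due to Shaw \cite{Shaw} and to Fran\c{c}ois and Rau \cite{FR}. Brugall\'e and Shaw \cite{BS} proved B\'ezout's theorem for fan curves in a fan plane. Section~\ref{sec:product} extends the construction of \cite{FR} to valuated matroids. That construction factors a matroid quotient into elementary ones, which is not always possible for valuated quotients \cite{Eur}. We use instead a valuated form of the tautological classes of Berget, Eur, Spink and Tseng \cite{BEST}.

The closest precedent for Theorem~\ref{main:C} is the work of Ranganathan and Usatine \cite{RU}. The idea of applying Kontsevich's Euler class construction \cite{Kon} to the tautological class of a matroid, and of reading the result as a balanced fan, is theirs. For realizable matroids they identify the outcome with a logarithmic virtual class. We need a version for valuated matroids, and a proof that it is supported on curves in $\Trop\mu$ without realizability. The use of vertices and edges to handle $K$-classes of nonrealizable matroids follows \cite{FSp,BEST}.

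\subsection{Organization}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:product} constructs the intersection product. Section~\ref{sec:moving} moves a linear space and its subvarieties into general position with respect to the boundary, and proves Theorem~\ref{main:B}. Section~\ref{sec:curves} proves Theorem~\ref{main:C}. Section~\ref{sec:incidence} proves Theorem~\ref{main:A} and discusses its limits.

\subsection{Notations}

We use the min convention, and $\mu$ always has rank $d=r+1$ on $[n]$. A matroid is identified with its trivial valuation.

\begin{center}
\begin{tabular}{cl}
$\be_B$ & the indicator vector of $B$\\
$L(\nu)$ & the preimage of $\Trop\nu$ in $\Rbar^I$, for $\nu$ on the ground set $I$\\
$L^\circ(\nu)$ & $L(\nu)\cap\R^I$\\
$\varphi_\nu(x)$ & $\max_B\{x\cdot\be_B-\nu(B)\}$\\
$\nu^x$ & the initial matroid, whose bases attain this maximum\\
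$\nu\onto\theta$ & $\theta$ is a quotient of $\nu$\\
$\widehat X$ & the preimage of a cycle $X$ under $\R^F\to T_F$, or under a product of such maps\\
$\rec A$ & the recession fan of a cycle $A$, with its weights
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuated matroids}

For the following facts see \cite{MS,BEZ,Mur} and \cite[Sections 2.2 and 6]{Wang}.

\begin{enumerate}[label=(V\arabic*)]
\item\label{V:local} A point $x\in\R^I$ lies in $L(\nu)$ if and only if $\nu^x$ is loopless. Near such a point, $L(\nu)$ agrees with $x+L^\circ(\nu^x)$.
\item\label{V:quot} We have $\nu\onto\theta$ if and only if $\Trop\theta\subset\Trop\nu$. In that case $\nu^x\onto\theta^x$ for every $x$. If $\nu^x$ and $\theta^x$ each have a single basis, these bases are therefore nested.
\item\label{V:minor} The points of $L(\nu)$ that are finite exactly on $F$ form $L^\circ(\nu/(I\setminus F))$. If $x\in L(\nu)$ is finite on $J$, then $x|_J\in L^\circ(\nu|_J)$.
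\item\label{V:elong} For $\rk\nu\leq k\leq|I|$, the \emph{elongation} $\nu_k(J)=\min_{B\subset J}\nu(B)$, $|J|=k$, is a valuated matroid. Moreover $\nu_k\onto\nu_{k-1}$ for $k>\rk\nu$.
\item\label{V:ext} Let $w\in\Rbar^I$. The \emph{principal extension} of $\nu$ by $w$ is the valuated matroid $\nu'$ on $I\sqcup\{*\}$ with $\nu'(B)=\nu(B)$ and $\nu'(J+*)=\min_{i\notin J}\{w_i+\nu(J+i)\}$.
\item\label{V:closed} The condition $x\in\Trop\nu$ is closed in the pair $(x,\nu)$, where $\nu$ ranges over valuated matroids of fixed rank with values in $\Rbar$.
\end{enumerate}

\subsection{Tropical cycles}

Cycles have rational weights. A \emph{rational function} is a continuous piecewise affine function with integer slopes. We write $\varphi\cdot A$ for its divisor on a cycle $A$.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C:div} Taking divisors is local, multilinear and commutative, and satisfies the projection formula. The cycle $\varphi\cdot A$ is supported where $\varphi|_A$ is not locally affine. It is effective if $A$ is effective and $\varphi$ is convex \cite{AR}.
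\item\label{C:pp} Let $A$ be a fan, and let $p$ be a homogeneous polynomial in rational functions that are linear on the cones of a fan. Then $p\cdot A$ depends only on the restriction of the function $p$ to the support of $A$ \cite{Fr}.
\item\label{C:rec} The operation $\rec$ commutes with Cartesian products and linear push-forwards, and it preserves the degree of a zero-cycle. If $\varphi_0$ is linear on the cones of a fan and $\varphi-\varphi_0$ is bounded, then $\rec(\varphi\cdot A)=\varphi_0\cdot\rec A$ \cite{AHR}.
\item\label{C:FR} Let $M$ be a loopless matroid of rank $a$. For $1\le s\le a$, let $\psi_s$ be linear on the cones of the fine subdivision of $L^\circ(M\oplus M)$. Its value at the indicator vector of a flat $F_1\sqcup F_2$ is $-1$ if $\rk F_1+\rk F_2-\rk(F_1\cup F_2)\geq s$, and is $0$ otherwise. For cycles $A,A'$ in $L^\circ(M)$ put
\[
A*A'=(\mathrm{pr}_1)_*\big(\psi_1\cdots\psi_a\cdot(A\times A')\big).
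\]
Then $A*L^\circ(M)=A$ and $A*(\varphi\cdot A')=\varphi\cdot(A*A')$ \cite[Section 4]{FR}.
\item\label{C:toric} Let $\xi$ be a rational Chow class of dimension $k$ on a smooth projective toric variety. The weights $\tau\mapsto\deg(\xi\cdot[V(\tau)])$ on the $k$-dimensional cones form a tropical cycle. Intersecting $\xi$ with a toric divisor corresponds to taking the divisor of its piecewise linear function \cite{FS,Katz}.
\end{enumerate}

The hyperplane class $h$ is the operator given by the convex function $-\min_ix_i$. After adding a coordinate function, this descends to $T_F$. We have $h\cdot L^\circ(U_{k,n})=L^\circ(U_{k-1,n})$ for $k\geq2$. If $\widehat X$ has dimension $k$, then
\[
h^{k-1}\cdot\rec\widehat X=(\deg X)\,\R\one,
\]
and $\deg X>0$ when $X$ is nonzero and effective \cite[Section 3.6]{MS}.

\subsection{Stable maps and localization}

Cohomology has rational coefficients, so we do not distinguish the cohomology of a stack from that of its coarse space.

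\begin{enumerate}[label=(S\arabic*)]
\item\label{S:maps} If $P$ is a product of flag varieties, then $\Mbar_{0,m}(P,\beta)$ is a smooth proper stack with projective coarse space. The stack $\Mbar_{0,m}(\PP^r,e)$ has dimension $D$. For general linear subspaces $A_j$ of codimension $c_j$, the locus $\bigcap_j\ev_j^{-1}(A_j)$ is empty or reduced of pure dimension $D-\sum_jc_j$. If $r\geq2$, the maps with smooth source that are birational onto their image are dense in this locus. See \cite{FP}; the last two statements are Kleiman's transversality theorem.
\item\label{S:loc} Let a torus $T$ act on a projective variety. Call an equivariant cohomology class \emph{torsion} if a nonzero element of $H_T^*(\mathrm{pt})$ kills it. A class whose restriction to the fixed locus is torsion is itself torsion \cite{GKM98}. Every cycle is rationally equivalent to a combination of $T$-stable subvarieties \cite{FMSS}.
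\end{enumerate}

\section{An intersection product on a tropical linear space}\label{sec:product}

For a valuated matroid $\nu$ on $I$ and $\rk\nu<k\leq|I|$, put $g_k^\nu=\varphi_{\nu_{k-1}}-\varphi_{\nu_k}$. These are rational functions on $\R^I$.

\begin{definition}
Let $\nu\onto\theta$ have corank $c$. The \emph{Euler operator} $\varepsilon(\nu,\theta)$ is the part of degree $c$ of the formal power series
\[
\prod_k(1+g_k^\theta)\Big/\prod_k(1+g_k^\nu).
\]
It is a polynomial in rational functions, so it acts on cycles in $\R^I$.
\end{definition}

The \emph{germ} of a rational function at $x$ is its directional derivative there, regarded as a function of the direction $v$. The germ of $\varepsilon(\nu,\theta)$ is obtained by substituting the germs of the $g_k$.

\begin{lemma}\label{lem:germ}
Let $v$ be generic, and let $B$ and $B'$ be the $v$-maximal bases of $\nu^x$ and $\theta^x$. Then $B'\subset B$, and the germ of $\varepsilon(\nu,\theta)$ at $x$ takes the value $\prod_{j\in B\setminus B'}(-v_j)$ at $v$.
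\end{lemma}

\begin{proof}
At $x+tv$ with $t>0$ small, each initial matroid of an elongation of $\nu$ has a single basis. By \ref{V:quot} and \ref{V:elong}, these bases form a chain from $B$ to $I$. Hence the germs of the $g_k^\nu$ take the values $-v_j$, $j\notin B$. The same holds for $\theta$ and $B'$, and $B'\subset B$ by \ref{V:quot}. The power series thus becomes $\prod_{j\in B\setminus B'}(1-v_j)$, and $|B\setminus B'|=c$.
\end{proof}

\begin{lemma}\label{lem:support}
If $A$ is a cycle in $L^\circ(\nu)$, then $\varepsilon(\nu,\theta)\cdot A$ is supported in $A\cap L^\circ(\theta)$.
\end{lemma}

\begin{proof}
Let $x\in A\setminus L^\circ(\theta)$. Then $M=\nu^x$ is loopless, while its quotient $M''=\theta^x$ has a loop $i$. Let $M'$ be $M/i$ with $i$ restored as a loop. Its flats are the flats of $M$ containing $i$, so $M\onto M'\onto M''$. By Lemma~\ref{lem:germ} and continuity, the germ of $\varepsilon(\nu,\theta)$ at $x$ equals
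\[
(\varphi_{M'}-\varphi_M)\,\varepsilon(M',M'')
\]
as a function on $\R^I$.

For $v\in L^\circ(M)$, some $v$-maximal basis of $M$ contains $i$, and so $\varphi_M(v)=v_i+\varphi_{M'}(v)$. The first factor is therefore linear on $L^\circ(M)$. By \ref{V:local}, this fan contains the star of $A$ at $x$. By \ref{C:div} and \ref{C:pp}, the cycle $\varepsilon(\nu,\theta)\cdot A$ vanishes near $x$.
\end{proof}

\begin{prop}\label{prop:product}
Let $\nu$ be loopless with underlying matroid $M$, and let $A,A'$ be cycles in $L^\circ(\nu)$. There is a cycle supported in $A\cap A'$ whose recession fan is $\rec A*\rec A'$.
\end{prop}

\begin{proof}
Let $\Delta\nu$ be the valuated matroid on $I\sqcup I$ obtained by adding a parallel copy of each element. Its tropical linear space is the diagonal of $L(\nu)\times L(\nu)$, so $\nu\oplus\nu\onto\Delta\nu$. By Lemma~\ref{lem:support}, the cycle
\[
(\mathrm{pr}_1)_*\big(\varepsilon(\nu\oplus\nu,\Delta\nu)\cdot(A\times A')\big)
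\]
is supported in $A\cap A'$. Replacing a valuated matroid by its underlying matroid changes each $g_k$ by a bounded function. By \ref{C:rec}, the recession fan is given by the same formula with $M$, $\rec A$ and $\rec A'$.

It remains to compare $\varepsilon(M\oplus M,\Delta M)$ with $\psi_1\cdots\psi_a$. On a chamber of the braid arrangement, let $B\supset B'$ be the greedy bases of $M\oplus M$ and $\Delta M$. Let $\psi'_s(v)$ be minus the $s$-th largest of the numbers $v_j$, $j\in B\setminus B'$. This function is linear on the chamber. If $F=F_1\sqcup F_2$ is an initial segment of the corresponding order, then
\[
|(B\setminus B')\cap F|=\rk F_1+\rk F_2-\rk(F_1\cup F_2).
\]
So $\psi'_s=\psi_s$ on $L^\circ(M\oplus M)$. By Lemma~\ref{lem:germ} we have $\varepsilon(M\oplus M,\Delta M)=\prod_s\psi'_s$, and \ref{C:pp} finishes the proof.
\end{proof}

Call a cycle $X$ in $T_{[n]}$ \emph{transverse} if $\rec\widehat X$ is a positive multiple of some $L^\circ(U_{k,n})$.

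\begin{cor}\label{cor:criterion}
Let $\mu$ have finite values, and let $X_1,\dots,X_m$ be transverse cycles in $\Trop\mu$ of codimensions $c_1,\dots,c_m$. Let $A$ be a cycle in $(T_{[n]})^m$ supported in $(\Trop\mu)^m$. If $h_1^{c_1}\cdots h_m^{c_m}\cdot\rec A\neq0$, then $A$ meets $X_1\times\dots\times X_m$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:product} to $\nu=\mu^{\oplus m}$ and the cycles $\widehat A$ and $A'=\prod_j\widehat X_j$. Here $M=U_{d,n}^{\oplus m}$, and $\rec A'$ is a positive multiple of $h_1^{c_1}\cdots h_m^{c_m}\cdot L^\circ(M)$. By \ref{C:FR}, the product $\rec\widehat A*\rec A'$ is the same multiple of $h_1^{c_1}\cdots h_m^{c_m}\cdot\rec\widehat A$, which is nonzero.
\end{proof}

\section{Moving subvarieties into general position}\label{sec:moving}

Over a valued field, one can make a subvariety transverse to the coordinate hyperplanes by applying a general matrix close to the identity. We imitate this with tropical modifications.

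\begin{lemma}\label{lem:modify}
Let $\nu'$ be the principal extension of $\nu$ by $w$, and let $A$ be a cycle in $L(\nu)\cap\R^F$, where $F\subset I$. Suppose that $f(x)=\min_{i\in F}\{w_i+x_i\}$ is finite. Then the cycle $(-\min\{y,f(x)\})\cdot(A\times\R)$ is supported in $L(\nu')$.
\end{lemma}

\begin{proof}
The contraction $\nu'/(I\setminus F)$ is the principal extension of $\nu/(I\setminus F)$ by $w|_F$. By \ref{V:minor} we may assume $F=I$.

Let $(x,y)$ be in the support. Then $y\geq f(x)$, since otherwise the function is linear near $(x,y)$. Put $M=\nu^x$, which is loopless, and let $J$ be the set of indices attaining $f(x)$. The formula in \ref{V:ext} gives
\[
\varphi_{\nu'}(x,y)=\varphi_\nu(x)+y-f(x).
\]
The maximum is attained by every $B-i+*$ with $B$ a basis of $M$ and $i\in B\cap J$. If $y=f(x)$, it is also attained by all bases of $M$, so $(x,y)\in L(\nu')$.

Suppose $y>f(x)$ and that $j$ is a loop of the initial matroid of $\nu'$. Then every element of $J$ is equal or parallel to $j$ in $M$. Hence $v_i=v_j$ on $L^\circ(M)$ for all $i\in J$, and $f$ is affine on $A$ near $x$. This contradicts the choice of $(x,y)$.
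\end{proof}

For $\rho>0$ define
\begin{equation}\label{eq:murho}
\mu^{(\rho)}(B)=\min_{B'}\{\mu(B')+\rho\,|B\setminus B'|\}.
\end{equation}
This function has finite values and converges to $\mu$ as $\rho\to\infty$.

\begin{prop}\label{prop:moving}
The function $\mu^{(\rho)}$ is a valuated matroid. For each tropical subvariety $X\subset\Trop\mu$ there are transverse cycles $X^{(\rho)}$ in $\Trop\mu^{(\rho)}\cap T_{[n]}$, of the same dimension as $X$, with the following property. Every limit in $\PT$ of points of $X^{(\rho)}$, as $\rho\to\infty$, lies in $X$.
\end{prop}

\begin{proof}
Make $n$ successive principal extensions of $\mu$. The $i$-th uses the vector $w$ with $w_i=0$, with $w_l=\rho$ for $l\in[n]-i$, and with value $\infty$ on the elements already added. The restriction of the result to the $n$ new elements is \eqref{eq:murho}, which is therefore a valuated matroid.

Let $\widehat X\subset\R^F$ have dimension $k$. Put $t(x)=\min_{l\in F}x_l$, and set $x_i=\infty$ for $i\notin F$. With coordinates $(x,y)$ on $\R^F\times\R^n$, define
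\[
Y=\prod_{i=1}^n\big(-\min\{y_i,\,x_i,\,t(x)+\rho\}\big)\cdot(\widehat X\times\R^n),\qquad \widehat{X}^{(\rho)}=(\mathrm{pr}_y)_*Y.
\]
The cycle $\widehat X^{(\rho)}$ has dimension $k$ and is invariant under $\R\one$. It lies in $L^\circ(\mu^{(\rho)})$ by Lemma~\ref{lem:modify} and \ref{V:minor}.

Let $(x,y)\in Y$ with $t(x)=0$. None of the $n$ functions is locally affine at $(x,y)$. This forces $\min\{y_i,\rho\}=\min\{x_i,\rho\}$ for all $i$, which gives the statement about limits.

For transversality, \ref{C:rec} gives
\[
\rec Y=\prod_{i=1}^n\big(-\min\{y_i,t(x)\}\big)\cdot(\rec\widehat X\times\R^n).
\]
At a point of the support, $y_i\geq t(x)$ for all $i$. Let $J=\{i\mid y_i>t(x)\}$. Near the point, the factors indexed by $J$ all equal $-t(x)$, so $x$ lies in the support of $h^{|J|}\cdot\rec\widehat X$. Hence $|J|\leq k-1$. It follows that $t(x)=\min_iy_i$ and $y\in L^\circ(U_{k,n})$.

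If $|J|=k-1$, then $h^{|J|}\cdot\rec\widehat X=(\deg X)\R\one$. Over the corresponding open cone of $L^\circ(U_{k,n})$, the cycle $\rec Y$ is therefore $\deg X$ times the locus where $x=t\one$ and $y_i=t$ for $i\notin J$. This locus projects isomorphically. So $\rec\widehat X^{(\rho)}=(\deg X)L^\circ(U_{k,n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Write $L=\Trop\mu$ and $c=\sum_jc_j$. Let $A$ be the small diagonal of $(\Trop\mu^{(\rho)}\cap T_{[n]})^m$. Then $h_1^{c_1}\cdots h_m^{c_m}\cdot\rec A$ is a diagonal copy of $\Trop U_{d-c,n}$, and is nonzero because $c\leq r$. By Corollary~\ref{cor:criterion}, the cycles $X_j^{(\rho)}$ have a common point. Since $\PT$ is compact, Proposition~\ref{prop:moving} gives a point of $\bigcap_jX_j$.

Suppose $\dim\bigcap_jX_j<r-c$. A general translate of the standard tropical hyperplane cuts each given polyhedron in each $T_F$ in smaller dimension. So there are $r-c$ translates whose common intersection misses $\bigcap_jX_j$. Their stable intersections with $L$ are subvarieties of codimension one. Adding these to the list of the $X_j$ contradicts the first paragraph.
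\end{proof}

\section{A cycle of rational curves}\label{sec:curves}

In this section $d\geq3$ and $e,m\geq1$. Put $\ell=ne+m$ and $R=(n-d)(e+1)$.

\subsection{Curves in a product of projective spaces}

Let $U$ be the variety of maps
\[
\gamma=[\gamma_1:\dots:\gamma_n]\colon\PP^1\to\PP^{n-1}
\]
of degree $e$ with $\ell$ distinct marked points, up to reparametrization. The marked points are $p_1,\dots,p_m$ and $q_{ia}$ for $i\in[n]$, $a\in[e]$, and we require that $q_{i1},\dots,q_{ie}$ be the zeros of $\gamma_i$. The torus $T=(\C^*)^n$ acts by scaling coordinates. Evaluation at $p_1$ gives $U\cong M_{0,\ell}\times T/\C^*$. In particular $\dim U=D+R$.

Let $T$ act on $W=\C^n$ by $t\cdot\be_i=t_i^{-1}\be_i$, and let $\chi_i$ be the character of $\be_i$. Put
\[
P=\PP^{n-1}\times\prod_{k=d}^n\PP(\wedge^kW),\qquad
Q=\sum_{k=d+1}^n\big[\mathcal O_k(-1)\otimes\mathcal O_{k-1}(1)\big]\in K_T(P),
\]
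where $\mathcal O_k(-1)$ is the tautological line bundle of $\PP(\wedge^kW)$. Let $\mathcal Q$ be the universal quotient bundle of $\Gr(d,W)$. On the locus in $P$ of actual flags $V_d\subset\dots\subset V_n$, we have $Q=[\mathcal Q]$.

Let $y=(y_d,\dots,y_n)$ be a point of $\prod_k\PP(\wedge^kW)$ with no zero coordinate, and let $\gamma\in U$. The formula $z\mapsto(\gamma(z),\gamma(z)\cdot y)$ extends to a map $f_{\gamma,y}\colon\PP^1\to P$. Its component in $\PP(\wedge^kW)$ has coordinates $y_J\prod_{i\notin J}\gamma_i$ and degree $(n-k)e$. For fixed $y$ this gives a $T$-equivariant immersion of $U$ in $\Mbar=\Mbar_{0,\ell}(P,\beta)$, for the appropriate class $\beta$. Let $\overline U_y$ be the closure of the image.

Let $\pi$ be the universal curve over $\Mbar$ and $f$ the universal map. The class
\[
E=R\pi_*f^*Q\in K_T(\Mbar)
\]
has rank $(n-d)+(n-d)e=R$.

\subsection{The degree of the Euler class}

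Let $H$ be the hyperplane class of the factor $\PP^{n-1}$, and let $\ev_j$ be evaluation at $p_j$.

\begin{lemma}\label{lem:count}
If $\sum_jc_j=D$, then for every $y$ with no zero coordinate,
\[
\int_{\overline U_y}c_R(E)\prod_j\ev_j^*H^{c_j}=(e!)^nN_e(c_1,\dots,c_m).
\]
\end{lemma}

\begin{proof}
The connected group that rescales all coordinates of all the $\wedge^kW$ acts on $\Mbar$, and permutes the $\overline U_y$ transitively. So the integral does not depend on $y$. We take $y$ to be the Pl\"ucker vector of a flag $V=V_d\subset\dots\subset V_n$, chosen as follows.

Fix a flag and general subspaces $A_j\subset\PP^{n-1}$ of codimension $c_j$. By \ref{S:maps}, there are $N_e(c_1,\dots,c_m)$ stable maps to $\PP V$ sending each $p_j$ into $A_j$. They are reduced solutions with smooth source. Now translate the flag and the $A_j$ by a general element of $\mathrm{GL}_n$. Then $y$ has no zero coordinate. Moreover, each solution belongs to the open substack $\mathcal U\subset\Mbar_{0,m}(\PP^{n-1},e)$ of maps with smooth source that meet the coordinate hyperplanes in $ne$ distinct unmarked points. Forgetting the $q_{ia}$ gives a finite \'etale map $U\to\mathcal U$ of degree $(e!)^n$.

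On $\overline U_y$, the class $E$ is represented by the vector bundle $\pi_*f^*\mathcal Q$. The vector $\one\in W$ gives a section $\sigma$ of it. Since $\one\in t\cdot V$ if and only if $t\in V$, the zero scheme of $\sigma$ on $U$ is the scheme of maps to $\PP V$.

We claim that $x\in\PP V$ whenever $(x,V')$ lies in the closure of $\{([t],t\cdot V)\}$ and $\one\in V'$. Choose an arc $t(u)$ in $T$ with $t(u)\to x$ and $t(u)\cdot V\to V'$. Choose $w(u)\in t(u)\cdot V$ with $w(u)\to\one$. The vector $(t_i(u)w_i(u))_i$ lies in $V$ and tends to $x$, proving the claim.

Consequently, a point of $\overline U_y$ at which $\sigma=0$ and $\ev_j\in A_j$ for all $j$ maps to one of our solutions in $\Mbar_{0,m}(\PP^{n-1},e)$. These lie in $\mathcal U$, and $U\to\mathcal U$ is finite, so the point lies in $U$. The equations thus cut out exactly $(e!)^nN_e(c_1,\dots,c_m)$ reduced smooth points.
\end{proof}

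\subsection{A vanishing lemma}

\begin{definition}
A point $(x,y_d,\dots,y_n)\in P$ is \emph{matroidal} if the support of each $y_k$ is the set of bases of a matroid $M_k$, and $M_n\onto\dots\onto M_d$. A stable map to $P$ is \emph{$i$-obstructed} if every point of its image is matroidal, and $i$ is a loop of $M_d$ at some point of its image.
\end{definition}

\begin{lemma}\label{lem:vanishing}
Let $\mathcal D\subset\Mbar$ be a closed $T$-stable set of $i$-obstructed maps. Then $c_R(E)$ has degree zero on every $R$-dimensional cycle in $\mathcal D$.
\end{lemma}

\begin{proof}
By \ref{S:loc} we may assume that $\mathcal D$ is irreducible of dimension $R$ and that the cycle is $[\mathcal D]$. Let $\mathcal F\subset\mathcal D$ be the fixed locus. Let $Y\subset P$ be the union of the images of the maps in $\mathcal F$. It is closed and $T$-stable, and its points are matroidal.

\emph{Step 1: the fixed maps land in the Grassmannian.} The image of a fixed map is a $T$-stable curve, so every orbit in $Y$ has dimension at most one. The orbit of $y_d$ has the dimension of the base polytope of $M_d$. So at a point of $Y$, the matroid $M_d$ has one basis, or two bases that differ by one exchange. In both cases $y_d$ is decomposable. Hence $Y\subset P'$, where $P'$ is obtained from $P$ by replacing $\PP(\wedge^dW)$ with $\Gr(d,W)$.

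Thus $\mathcal F\subset\Mbar'=\Mbar_{0,\ell}(P',\beta)$. The bundle $\mathcal Q$ is globally generated and the curves have genus zero. So on $\Mbar'$ the class $R\pi_*f^*\mathcal Q$ is an equivariant vector bundle $E'=\pi_*f^*\mathcal Q$ of rank $R$.

\emph{Step 2: $E$ and $E'$ agree on $\mathcal F$ up to torsion.} At a fixed point of $Y$, each $M_k$ has a single basis $J_k$, and $J_d\subset\dots\subset J_n$. Both $Q$ and $\mathcal Q$ restrict there to $\sum_{l\notin J_d}\chi_l$. By \ref{S:loc}, each graded piece of $\ch^T(Q-\mathcal Q)$ is torsion on $Y$. Grothendieck--Riemann--Roch on the smooth stack $\Mbar'$ gives
\[
\ch^T(E)-\ch^T(E')=\pi_*\big(f^*\ch^T(Q-\mathcal Q)\,\mathrm{td}^T(\pi)\big).
\]
Since $\pi$ is flat and proper, $\pi_*$ commutes with restriction to $\mathcal F$. Over $\mathcal F$ the map $f$ factors through $Y$. So each graded piece of the left side is torsion on $\mathcal F$. Hence $c_R^T(E-\chi_i)-c_R^T(E'-\chi_i)$ is torsion on $\mathcal F$.

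\emph{Step 3: a trivial subbundle.} The vector $\be_i\in W$ gives an equivariant map $\chi_i\to E'$. A map in $\mathcal F$ passes through a subspace $V\in\Gr(d,W)$ whose matroid has $i$ as a loop. This subspace lies in the $i$-th coordinate hyperplane, so $\be_i\notin V$. Hence $\chi_i\to E'$ vanishes nowhere on $\mathcal F$. Its cokernel is a bundle of rank $R-1$, so $c_R^T(E'-\chi_i)=0$ on $\mathcal F$.

By Steps 2 and 3 and \ref{S:loc}, the class $c_R^T(E-\chi_i)$ is torsion on $\mathcal D$. Its integral over $\mathcal D$ is a torsion element of $H_T^0(\mathrm{pt})=\Q$, and so is zero. Forgetting the action, this integral is $\int_{\mathcal D}c_R(E)$.
\end{proof}

\subsection{Construction of the cycle}

The variety $U$ is very affine. Let $\mathbb G$ be its intrinsic torus and $\mathfrak M$ its tropicalization. The fan $\mathfrak M$ parametrizes metric trees mapping to $T_{[n]}$ with $e$ ends in each direction $\be_i$ and $m$ contracted ends \cite{GKM09,Ran}. We use the following features of this description.

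\begin{itemize}
\item Each $C\in\mathfrak M$ has an image $|C|\subset T_{[n]}$. If $\gamma\in U(K)$ tropicalizes to $C$, then $\gamma(\PP^1)$ tropicalizes to the closure of $|C|$.
\item The maps $\ev_j$ tropicalize to linear maps $\mathfrak M\to T_{[n]}$ with $\ev_j(C)\in|C|$.
\item The set $\{(C,x)\mid x\in|C|\}$ is the support of a rational fan, and its projection to $\mathfrak M$ is an open map.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main:C}]
\emph{Step 1: a family of valuated matroids.} Let $\omega=(\omega_1,\dots,\omega_b)$ be a basis of the subgroup of $\R$ generated by the values of $\mu$. For $d\le k\le n$ and $|J|=k$, write $\mu_k(J)=\langle a_J,\omega\rangle$ with $a_J\in\Z^b$.

Let $\Omega$ be the set of $\omega'\in\R^b$ such that $\langle u,\omega'\rangle$ and $\langle u,\omega\rangle$ have the same sign for all vectors $u=a_{B_1}+a_{B_2}-a_{B_3}-a_{B_4}$ with $|B_l|=d$. The $\omega_k$ are independent over $\Q$, so $\Omega$ is an open rational cone containing $\omega$. For $\omega'\in\Omega$, the function $\mu'(B)=\langle a_B,\omega'\rangle$ is a valuated matroid, and its elongations are $\mu'_k(J)=\langle a_J,\omega'\rangle$.

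For $i\in[n]$ put
\[
O_i=\big\{(C,\omega')\in\mathfrak M\times\Omega\mid i\text{ is a loop of }(\mu')^x\text{ for some }x\in|C|\big\}.
\]
Being a loop is an open condition on $(x,\omega')$, given by rational linear inequalities. So $O_i$ is open in $\mathfrak M\times\R^b$, and is a finite union of relatively open rational cones.

\emph{Step 2: the weights.} Let $\mathbb S=(\C^*)^b$. For $s\in\mathbb S$, let $y(s)$ have coordinates $y_J=s^{a_J}$. Choose a smooth projective toric variety $X_\Sigma$ with torus $\mathbb G\times\mathbb S$ such that:
\begin{itemize}
\item $\mathfrak M\times\R^b$ and all the $O_i$ are unions of relatively open cones of $\Sigma$;
\item the $\ev_j$ and the coordinates $s_k$ extend to morphisms from $X_\Sigma$ to $\PP^{n-1}$ and $\PP^1$.
\end{itemize}
Let $Z\subset X_\Sigma\times\Mbar$ be the closure of the graph of $(\gamma,s)\mapsto f_{\gamma,y(s)}$. It is $T$-stable of dimension $D+R+b$. For each cone $\tau$ of dimension $D+b$ put
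\[
w(\tau)=\int_Zc_R(E)\cdot[V(\tau)].
\]
Apply \ref{C:toric} to the push-forward of $c_R(E)\cap[Z]$ to $X_\Sigma$. It shows that these weights form a tropical cycle $\mathcal W$.

\emph{Step 3: the support.} Let $Z_\tau\subset Z$ be the preimage of $V(\tau)$. Each point of $Z_\tau$ is the limit of a Puiseux series point $(\gamma,s)$ of $U\times\mathbb S$. The tropicalization $(C',\omega')$ of this point lies in $\mathfrak M\times\R^b$, and in the relative interior of a cone containing $\tau$. In particular, $\mathcal W$ is supported in $\mathfrak M\times\R^b$.

Suppose that $\tau$ meets $O_i$. We show that $w(\tau)=0$. Since $O_i$ is open and is a union of relatively open cones, it contains every point $(C',\omega')$ as above.

Consider the limit of the stable map $f_{\gamma,y(s)}$. The points of its image are the limits of the points $f_{\gamma,y(s)}(z)$, where $z$ runs over the Puiseux series points of $\PP^1$ other than the $q_{ia}$. Put $x=\val\gamma(z)$. The coordinate of $\gamma(z)\cdot y(s)$ indexed by a $k$-set $J$ has valuation $\mu'_k(J)-x\cdot\be_J$. So the limit point has supports $(\mu'_k)^x$, and it is matroidal by \ref{V:quot} and \ref{V:elong}. The points $x$ that arise in this way are dense in $|C'|$. Hence $i$ is a loop of $(\mu')^x$ for one of them.

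The image of $Z_\tau$ in $\Mbar$ is therefore a closed $T$-stable set of $i$-obstructed maps. The class $[V(\tau)]\cap[Z]$ is represented by an $R$-dimensional cycle on $Z_\tau$. Lemma~\ref{lem:vanishing} gives $w(\tau)=0$.

\emph{Step 4: the cycle.} Let $\sigma_1,\dots,\sigma_b$ be the coordinates on $\R^b$, and define
\[
G=\frac1{(e!)^n}\,(\ev_1,\dots,\ev_m)_*\Big(\prod_{k=1}^b\max\{\sigma_k,\omega_k\}\cdot\mathcal W\Big).
\]
A point in its support is $(\ev_j(C))_j$ for some $(C,\omega)$ in the support of $\mathcal W$. By Step 3, this pair lies in no $O_i$. So $|C|\subset\Trop\mu$ by \ref{V:local}. Lifting $C$ to a point of $U(K)$ proves (1).

For (2), we may replace each $\omega_k$ in the formula by $0$ without changing the degree, by \ref{C:rec}. The projection formula and \ref{C:toric} then give
\[
(e!)^n\deg(h_1^{c_1}\cdots h_m^{c_m}\cdot G)=\int_Zc_R(E)\prod_j\ev_j^*H^{c_j}\prod_ks_k^*[\mathrm{pt}].
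\]
The last product is the class of the fiber of $Z$ over a general $s\in\mathbb S$. This fiber maps birationally onto $\overline U_{y(s)}$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{From cycles to incidence theorems}\label{sec:incidence}

\subsection{Two reductions}

Call $(c_1,\dots,c_m)$ \emph{solvable} if it satisfies condition (1) of Theorem~\ref{main:A}. Spaces of stable maps are proper, so it is enough to check this on a Zariski dense set of tuples of subspaces.

\begin{lemma}\label{lem:saturate}
Let $r\geq2$. From a solvable tuple one can reach a tuple with $N_e\neq0$ by repeatedly increasing an entry $c_j<r$ by one, or appending an entry $2$.
\end{lemma}

\begin{proof}
For general $A_j$, the locus $\bigcap_j\ev_j^{-1}(A_j)$ is nonempty of dimension $\delta=D-\sum_jc_j$. If $\delta=0$, we are done.

Otherwise, take an irreducible component. By \ref{S:maps}, its general member is determined up to finitely many choices by its image curve and the images of its marked points. So one of these varies. If the image of $p_j$ varies, then $c_j<r$, and this image reaches every hyperplane. If the curve varies, it sweeps out a closed set of dimension at least two, which meets every subspace of codimension two.

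One of these finitely many alternatives holds for a dense set of tuples $(A_j)$. The corresponding move gives a solvable tuple and lowers $\delta$ by one.
\end{proof}

Fix a nonprincipal ultrafilter on the positive integers. Since $\PT$ is compact, every sequence in it has a limit along this ultrafilter.

\begin{lemma}\label{lem:limit}
For each positive integer $\rho$, let $\gamma_\rho\colon\PP^1_K\to\PP^{n-1}_K$ have degree $e$ and tropicalization $\Gamma_\rho\subset\Trop\mu^{(\rho)}$. Let $x_j^\rho\in\Gamma_\rho$ for $j=1,\dots,m$. Then some rational tropical curve of degree $e$ in $\Trop\mu$ contains all the points $\lim_\rho x_j^\rho$.
\end{lemma}

\begin{proof}
Let $K^\ast$ be the ultrapower of $K$. It is algebraically closed, and its valuation takes values in the ultrapower of $\R$. Let $\mathcal O$ be the valuation ring of elements whose valuation is bounded below by some integer. Its residue field $K'$ is algebraically closed. The standard part of the valuation makes $K'$ a valued field in our sense.

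The sequence $(\gamma_\rho)$ defines a map $\PP^1_{K^\ast}\to\PP^{n-1}_{K^\ast}$ of degree $e$. By properness of the space of stable maps, it extends to a stable map over $\mathcal O$. Let $\Gamma$ be the tropicalization of the image of the special fiber.

A $K^\ast$-point of the source is represented by a sequence $(z_\rho)$. Its specialization tropicalizes to the limit of the tropicalizations of the $\gamma_\rho(z_\rho)$. So $\Gamma$ contains each $\lim_\rho x_j^\rho$.

The ring $\mathcal O$ is Henselian, so every smooth point of the special fiber is such a specialization. By \ref{V:closed}, these points tropicalize into $\Trop\mu$. The nodes do as well, since they are limits of smooth points and $\Trop\mu$ is closed.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main:A}]
$(1)\Rightarrow(2)$. Write $L=\Trop\mu$. If $r=1$, then $L$ is the tropicalization of a line, and any cover of this line of degree $e$ will do. Assume $r\geq2$. We may assume $m\geq1$, by adding the condition $X_1=L$ if necessary.

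Both moves in Lemma~\ref{lem:saturate} can be made tropically. For the first, replace $X_j$ by the subvariety $h\cdot X_j\subset X_j$. For the second, add the subvariety $h^2\cdot L$. A solution of the new problem solves the old one. So we may assume $N_e(c_1,\dots,c_m)\neq0$.

For each positive integer $\rho$, let $G^{(\rho)}$ be the cycle given by Theorem~\ref{main:C} for $\mu^{(\rho)}$. It is supported in $(\Trop\mu^{(\rho)})^m$. By \ref{C:rec}, the zero-cycle $h_1^{c_1}\cdots h_m^{c_m}\cdot\rec G^{(\rho)}$ has degree $N_e(c_1,\dots,c_m)\neq0$. Corollary~\ref{cor:criterion} gives a point
\[
(x_1^\rho,\dots,x_m^\rho)\in G^{(\rho)}\cap\big(X_1^{(\rho)}\times\dots\times X_m^{(\rho)}\big).
\]
By the proof of Theorem~\ref{main:C}, the points $x_j^\rho$ lie on the tropicalization of some $\gamma_\rho\in U(K)$, and this tropical curve is contained in $\Trop\mu^{(\rho)}$. Here $K$ is any fixed valued field. Lemma~\ref{lem:limit} gives a rational tropical curve of degree $e$ in $L$ through the points $\lim_\rho x_j^\rho$. These lie in $X_j$ by Proposition~\ref{prop:moving}.

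$(2)\Rightarrow(1)$. Suppose (1) fails. The tuples of subspaces met by a rational curve of degree $e$ then form a proper closed subset $\mathcal S$ of $\prod_j\Gr(r+1-c_j,r+1)$. Tropicalization preserves dimension. So some tuple $(X_j)$ of realizable tropical linear spaces in $L=\mathbb{PT}^{[r+1]}$ has finite Pl\"ucker vectors that do not lie in the tropicalization of $\mathcal S$.

Suppose the tropicalization of a rational curve of degree $e$ over $K$ meets every $X_j$. Realize $X_j$ by a subspace $A_j$ over $K$. Then some point of the curve has the same coordinatewise valuation as some point of $A_j$. After rescaling the coordinates of $A_j$ by units, the curve meets $A_j$. The rescaling does not change the valuations of the Pl\"ucker coordinates. This contradicts the choice of $(X_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We check condition (1) of Theorem~\ref{main:A}. For the first statement, Pieri's rule shows that the product of the special Schubert classes of codimensions $c_j-1\leq r-1$ on $\Gr(2,r+1)$ is nonzero when $\sum_j(c_j-1)\leq2r-2$. For the second, $r+3$ general points of $\PP^r$ lie on a rational normal curve. For the third, the Kontsevich numbers of $\PP^2$ are positive \cite{FP}.
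\end{proof}

\subsection{Where the analogy with projective space ends}\label{subsec:limits}

Two examples from \cite{Wang} show that the most natural strengthenings of Theorem~\ref{main:A} fail.

\begin{ex}
Curves cannot be replaced by surfaces. Let $V_8$ be the V\'amos matroid. Some three points of $\Trop V_8$ lie on no plane in $\Trop V_8$ \cite[Theorem E]{Wang}. By Corollary~\ref{cor:examples}, any six of its points nevertheless lie on a rational tropical cubic in $\Trop V_8$.
\end{ex}

\begin{ex}
Meeting conditions cannot be replaced by containment conditions. Two planes in $\PP^3$ always contain a common line. There is a three-dimensional tropical linear space with two planes that contain no common line \cite[Section 6.3]{Wang}. By Theorem~\ref{main:B}, their intersection still has dimension at least one.
\end{ex}

The proof of Lemma~\ref{lem:vanishing} needs $H^1(f^*\mathcal Q)=0$ for every torus-fixed map $f$. This can fail in positive genus, which leaves the following open.

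\begin{qst}
Does Theorem~\ref{main:A} hold for curves of a fixed positive genus?
\end{qst}

\end{document}
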